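\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mp}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ND}{N^{\mathrm D}}
\newcommand{\NN}{N^{\mathrm N}}
\newcommand{\NT}{N^{\mathrm T}}
\newcommand{\Cci}{C_{\mathrm c}^\infty}

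\begin{document}

\title[Eigenvalue crossings in spectral gaps]{The Least Number of Eigenvalue
Crossings in Spectral Gaps of a Perturbed Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deform the metric of a complete Riemannian manifold and count how often
eigenvalues of the Laplacian meet a fixed level in a spectral gap. We show that
the minimum of this number over all deformations with given end points is the
absolute value of the spectral flow, which for local perturbations is computed
by a discrete eigenvalue problem. For periodic manifolds we extend Post's
Dirichlet and Neumann bounds to every gap and every covering group, with a
boundary term of optimal order. For a fixed local perturbation the boundary term
can be dropped at almost every level, though not at every level.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Mp,g_0)$ be a \emph{periodic manifold}, that is, a non-compact Riemannian
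manifold with a properly discontinuous, cocompact, isometric action of a group
$\Gamma$. Let $\lambda$ lie in a spectral gap of its Laplacian. If the metric is
deformed locally along a family $(g_\tau)_{\tau\ge0}$, eigenvalues may enter the
gap and pass through $\lambda$. These crossings are counted by
\[
  \cN(\tau,\lambda):=\sum_{0\le\tau'\le\tau}
  \dim\ker(\Delta_{g_{\tau'}}-\lambda).
\]
For a compact domain $K$, let $\ND(K,g)$ and $\NN(K,g)$ be the numbers of
Dirichlet and Neumann eigenvalues of $(K,g)$ in $[0,\lambda]$. Let $M$ be a
period cell, and let $M^m\nearrow\Mp$ be unions of $m$ translates of $M$.
Post~\cite[Theorem~1.1]{post} proved that
\begin{align}
  \label{eq:postD}
  \cN(\tau,\lambda)&\ge \ND(K,g_\tau)-\ND(K,g_0),\\
  \label{eq:postN}
  \cN(\tau,\lambda)&\ge \NN(K,g_0)-\NN(K,g_\tau)
\end{align}
for $K=M^m$ with $m$ large, provided that $\Gamma$ is Abelian and that the
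Dirichlet and Neumann eigenvalues of the cell satisfy the \emph{gap condition}
\begin{equation}
  \label{eq:gap}
  \lambda^{\mathrm D}_k(M)<\lambda<\lambda^{\mathrm N}_{k+1}(M)
  \qquad\text{for some }k.
\end{equation}
This asks for much more than a gap at $\lambda$. In the present article we
determine the best possible lower bound on $\cN(\tau,\lambda)$ in terms of $g_0$
and $g_\tau$, assuming neither~\eqref{eq:gap} nor periodicity. We also find out
what remains of~\eqref{eq:postD} and~\eqref{eq:postN} in an arbitrary gap.

For Schr\"odinger and divergence type operators on $\R^d$, lower bounds on the
number of crossings go back to Deift and Hempel~\cite{dh} and
to~\cite{adh,aadh}. These papers approximate the operator on large domains and
have to control the spectrum created by the boundary. In~\cite{post} such
spectrum is ruled out by~\eqref{eq:gap}. Lled\'o and Post~\cite{lp} constructed
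non-Abelian coverings which satisfy~\eqref{eq:gap}. The signed number of
crossings is a spectral flow; Pushnitski~\cite{push} treats it systematically for
form-compact perturbations, a class which does not contain changes of the
principal part. Differences such as those in~\eqref{eq:postD} are finite volume
spectral shift functions. For Schr\"odinger operators they converge vaguely but
in general not pointwise, see~\cite{kirsch,hm}; convergence in the localized
regime of random operators is proved in~\cite{dgm}.

\subsection*{Assumptions}
Throughout, $(\Mp,g_0)$ is a smooth, connected, complete Riemannian manifold
without boundary, of dimension $d\ge2$, and
\[
  \lambda>0,\qquad \lambda\notin\spec\Delta_{g_0}.
\]
A \emph{perturbation} of $g_0$ is a measurable metric $g$ such that
$c^{-1}g_0\le g\le cg_0$ for some $c$ and $|g-g_0|\to0$ at infinity. A family
$(g_\tau)$ of perturbations starting at $g_0$ is \emph{admissible} if it is
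continuous in the supremum norm. All families allowed
in~\cite[Theorem~1.1]{post} are admissible. By the support of $g$ we mean that of
$g-g_0$.

Periodicity is assumed only where stated, and $\Gamma$ is then arbitrary. A
period cell $M$ is compact and equal to the closure of its interior. Its
translates, the \emph{cells}, cover $\Mp$ and have disjoint interiors. We require
only that $\partial M$ is a null set and that $M$ has discrete Neumann spectrum.
Boundary value problems on a compact set $K$ are defined by quadratic forms on
$H^1_0(\mathring K)$ and $H^1(\mathring K)$.

\subsection*{Main results}
We replace the Dirichlet and Neumann conditions by a transparent one. Let $K$ be
compact with non-empty interior. Let $E$ be the $\lambda$-eigenspace of the
Dirichlet Laplacian on $\Mp\setminus K$; it is trivial for all but countably many
$\lambda$. Put
\[
  S:=\{\,u\in H^1(\Mp) : (\Delta_{g_0}-\lambda)u|_{\Mp\setminus K}\in E\,\}.
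\]
We will see that $S$ embeds compactly into $L_2(\Mp)$. For $g$ supported in $K$
the numbers
\begin{equation}
  \label{eq:minmax}
  \mu_j(g):=\inf_{\substack{F\subset S\\ \dim F=j}}\ \sup_{0\ne u\in F}
  \frac{\int|\dd u|_g^2\,\dd\!\vol_g}{\int u^2\,\dd\!\vol_g}
\end{equation}
therefore tend to infinity. We set $\NT(K,g):=\#\{j:\mu_j(g)\le\lambda\}$ and
\begin{equation}
  \label{eq:xi}
  \xi(g):=\NT(K,g)-\NT(K,g_0).
\end{equation}
In Section~\ref{sec:flow} we identify $\xi(g)$ with a spectral flow. This shows
that it does not depend on $K$, and defines it for every perturbation $g$.

\begin{theorem}
\label{thm:main}
\textup{(i)} Every admissible family satisfies
$\cN(\tau,\lambda)\ge|\xi(g_\tau)|$ for all $\tau$.

\textup{(ii)} Let $g$ be a smooth perturbation with
$\lambda\notin\spec\Delta_g$. Then there is a smooth admissible family with
$g_1=g$ and
\[
  \cN(1,\lambda)=|\xi(g)|.
\]
If $g$ has compact support, the family can be chosen with support in a fixed
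compact set. If moreover $d\ge3$, this set can be chosen inside any given
neighbourhood of the support of $g$.
\end{theorem}

Part~(i) is the usual estimate by a spectral flow. The main point is~(ii): no
crossings are forced apart from those which the spectral flow detects. The last
assertion is false for $d=2$ (Proposition~\ref{prop:torus}).

The next theorem returns to Dirichlet and Neumann conditions. For a finite union
$K$ of cells, let $b(K)$ be the number of cells which meet $\partial K$.

\begin{theorem}
\label{thm:bdry}
Let $\Mp$ be periodic. There are $\eps>0$ and $C\ge0$ such that
\[
  \ND(K,g)-\ND(K,g_0)-Cb(K)\le\xi(g)\le\NN(K,g)-\NN(K,g_0)+Cb(K)
\]
for every finite union $K$ of cells and every perturbation $g$ with
$|g-g_0|\le\eps$ outside $K$. If~\eqref{eq:gap} holds, one can take $C=0$.
\end{theorem}

The constants do not depend on $K$ or $g$. Thus~\eqref{eq:postD}
and~\eqref{eq:postN} hold in every gap once $Cb(K)$ is subtracted on the right.
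The case $C=0$ contains Post's theorem and extends it to all groups and to
measurable perturbations. In general the order $b(K)$ cannot be improved
(Proposition~\ref{prop:sharp}). However, if the perturbation is kept fixed while
$K$ grows, the boundary term is almost never needed.

\begin{theorem}
\label{thm:ae}
Let $\Mp$ be non-compact, let $x_0\in\Mp$, and let $K_m$ be compact domains with
discrete Neumann spectrum. Suppose that $R_m:=\dist(x_0,\Mp\setminus K_m)$
satisfies $R_m/\log m\to\infty$. Then there is a Lebesgue null set
$\mathcal E\subset\R$ with the following property. If $\lambda\notin\mathcal E$,
the family $(g_\tau)$ is admissible and $g_\tau$ has compact support,
then~\eqref{eq:postD} and~\eqref{eq:postN} hold for $K=K_m$ and all
$m\ge m_0(\lambda,g_\tau)$. If also $\lambda\notin\spec\Delta_{g_\tau}$, their
right hand sides are then equal to $\xi(g_\tau)$ and $-\xi(g_\tau)$. If $\Mp$ is
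periodic and $K_m=M^m$, then $\mathcal E$ can be taken of Hausdorff dimension
zero.
\end{theorem}

The condition on $R_m$ holds, for example, when $\Gamma$ is Abelian and cells are
added in order of word length. Exceptional levels do occur
(Proposition~\ref{prop:exc}).

Let us describe the proof of Theorem~\ref{thm:main}(ii). One would like to push
superfluous crossings away by a monotone deformation. For $d\ge3$ the Dirichlet
form of a metric determines its volume element, and one cannot decrease the
former while increasing the latter. We therefore let the two vary independently,
and return to metrics afterwards by fine laminations. Laminates are a classical
tool of homogenization~\cite{mt} (see~\cite{hmn} for manifolds), and we add them
one at a time in the manner of Nash~\cite{nash}. We also use the familiar
principle that multiple eigenvalues have high codimension~\cite{cdv,teytel}. The
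comparison of boundary conditions through spaces of solutions, used for
Theorem~\ref{thm:bdry}, follows an idea of Friedlander~\cite{fried}.

Section~\ref{sec:prelim} contains the reduction to a discrete problem.
Section~\ref{sec:flow} introduces the spectral flow and two ways of modifying a
family. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and
Theorems~\ref{thm:bdry} and~\ref{thm:ae} in Section~\ref{sec:DN}. The examples
are collected in Section~\ref{sec:ex}.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Quadratic forms}
Functions are real-valued. Integrals, norms and distances refer to $g_0$ unless
another metric is indicated. We write $\|\cdot\|$ and $\|\cdot\|_\Omega$ for
$L_2$-norms and $\|\cdot\|_1$ for $H^1$-norms. By completeness, $\Cci(\Mp)$ is
dense in $V:=H^1(\Mp)$. For a quadratic form $q$ on a space $X$, let $\ind(q,X)$
be the supremum of the dimensions of the subspaces on which $q\le0$.

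A \emph{pair} $p=(a,\rho)$ consists of a measurable field $a$ of symmetric
endomorphisms of $T^*\Mp$ and a measurable function $\rho$, both bounded and
uniformly positive, such that $p\to\one:=(\mathrm{id},1)$ at infinity. The pairs
form a convex set $\cP$, which we equip with the supremum norm. Let
\[
  Q_p(u,v):=\int\bigl(\langle a\,\dd u,\dd v\rangle-\lambda\rho uv\bigr),
  \qquad Q_p(u):=Q_p(u,u),\qquad Q:=Q_\one .
\]
We write $Q_p^\Omega$ if the integral is taken over $\Omega$ only. Let $A_p$ be
the bounded self-adjoint operator on $V$ which represents $Q_p$. Let $\Delta_p$
be the operator in $L_2(\rho)$ associated with
$\int\langle a\,\dd u,\dd u\rangle$, and put
\[
  \nu(p):=\dim\ker A_p=\dim\ker(\Delta_p-\lambda).
\]
We identify a perturbation $g$ with the pair given by
$\rho=\dd\!\vol_g/\dd\!\vol_{g_0}$ and
$\langle a\omega,\omega\rangle=\rho|\omega|_g^2$. A pair arises from a metric if
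and only if
\begin{equation}
  \label{eq:det}
  \det a=\rho^{d-2}.
\end{equation}

For a bounded Lipschitz function $\eta$ we have
\begin{equation}
  \label{eq:comm}
  Q_p(\eta u,v)-Q_p(u,\eta v)=\int\langle a\,\dd\eta,\,u\,\dd v-v\,\dd u\rangle.
\end{equation}
Since $\lambda\notin\spec\Delta_{g_0}$, the operator $A_\one$ is invertible.
Hence there are $\eps_0\in(0,1/2)$ and $C_0$ such that
\begin{equation}
  \label{eq:inv}
  \|u\|_1\le C_0\|A_pu\|_1\qquad\text{whenever $|p-\one|\le\eps_0$ on $\supp u$.}
\end{equation}
These constants depend only on an upper bound for $\lambda$ and a lower bound for
$\dist(\lambda,\spec\Delta_{g_0})$.

\subsection*{Reduction to a discrete problem}
Let $p\in\cP$, let $K$ be compact, and put $W_0:=H^1_0(\Mp\setminus K)\subset V$.

\begin{lemma}
\label{lem:compact}
If $u_n\to0$ weakly in $V$ and $Q_p(u_n,\cdot)\to0$ in the norm of $W_0^*$, then
$\|u_n\|\to0$. In particular $Q_p(u_n)\ge c\|u_n\|_1^2-o(1)$ with $c>0$.
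\end{lemma}

\begin{proof}
Choose $\eta$ with $1-\eta\in\Cci(\Mp)$ such that $\eta=0$ near $K$ and
$|p-\one|\le\eps_0$ on $\supp\eta$. Let $(v_n)$ be bounded in $V$. Then
$Q_p(u_n,\eta v_n)\to0$. By Rellich's theorem, $u_n\to0$ and $(v_n)$ is
precompact in $L_{2,\mathrm{loc}}$, while $\dd u_n\to0$ weakly.
So~\eqref{eq:comm} gives $Q_p(\eta u_n,v_n)\to0$. Thus $A_p(\eta u_n)\to0$, and
$\eta u_n\to0$ by~\eqref{eq:inv}. Finally $\|(1-\eta)u_n\|\to0$, again by
Rellich's theorem.
\end{proof}

By Weyl's criterion, $Q_p$ is represented on $W_0$ by a Fredholm operator. Taking
$K=\emptyset$ shows that $A_p$ is Fredholm. In particular, $\nu(p)=0$ if and only
if $\lambda\notin\spec\Delta_p$.

Now let $K$ have non-empty interior. Let $E$ be the finite-dimensional kernel of
$Q_p$ on $W_0$, and let $W$ be its $L_2(\rho)$-orthogonal complement in $W_0$.
The form $Q_p$ is invertible on $W$, and therefore
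\begin{equation}
  \label{eq:split}
  V=W\oplus S,\qquad S:=\{\,u\in V:Q_p(u,w)=0\text{ for all }w\in W\,\}.
\end{equation}
The spaces $E$, $W$ and $S$ depend only on the values of $p$ outside $K$. If
$p=\one$ there, $S$ is the space defined in the introduction. Note that $S$
contains $H^1_0(\mathring K)$, $E$ and $\ker A_p$.

Lemma~\ref{lem:compact} applies to every weakly null sequence in $S$, because
$\dim E<\infty$. Hence $S$ embeds compactly into $L_2(\Mp)$, and $Q_p|_S$ is the
sum of a coercive and a compact form. So
\[
  \NT(K,p):=\ind(Q_p,S)
\]
is finite. By the min-max principle this agrees with the definition
following~\eqref{eq:minmax}.

\section{Spectral flow and perturbations of the metric}
\label{sec:flow}

\subsection*{The spectral flow}
We use the definition of Phillips~\cite{phillips}. Let $(B_t)$ be a
norm-continuous path of bounded self-adjoint Fredholm operators. Choose a
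partition $(t_i)$ and numbers $\delta_i>0$ such that
$1_{[-\delta_i,\delta_i]}(B_t)$ is continuous and of finite rank on
$[t_{i-1},t_i]$. The spectral flow is
\[
  \sum_i\bigl(\rank1_{[0,\delta_i]}(B_{t_i})
  -\rank1_{[0,\delta_i]}(B_{t_{i-1}})\bigr).
\]
It is independent of the choices, additive under concatenation and direct sums,
and invariant under homotopies with fixed end points. It clearly vanishes on paths
with constant kernel dimension. Consequently the spectral flow of a path of forms
does not depend on the scalar product used to represent them: interpolate linearly
between two equivalent scalar products.

For $p\in\cP$ we define $\xi(p)$ as the spectral flow of $(-A_{p_t})$ along any
path $(p_t)$ from $\one$ to $p$. This is unambiguous because $\cP$ is convex.
Choose $\delta>0$ with $\spec A_p\cap[-\delta,\delta]\subset\{0\}$. For $p'$ near
$p$, the operator $A_{p'}$ has exactly $\nu(p)$ eigenvalues in
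$[-\delta,\delta]$, and $\xi(p)-\xi(p')$ is the number of positive ones among
them. Thus
\begin{equation}
  \label{eq:semi}
  \xi(p)-\nu(p)\le\xi(p')-\nu(p')\le\xi(p')\le\xi(p)
  \qquad\text{for $p'$ near $p$.}
\end{equation}

\begin{lemma}
\label{lem:formula}
If $p=p'$ outside $K$, then $\xi(p)-\xi(p')=\NT(K,p)-\NT(K,p')$. If moreover
$Q_p\le Q_{p'}$, then $\xi(p)\ge\xi(p')$ and $(\xi-\nu)(p)\ge(\xi-\nu)(p')$.
\end{lemma}

\begin{proof}
Take a scalar product for which~\eqref{eq:split} is orthogonal. Along the segment
from $p'$ to $p$ the representing operators split into a constant part on $W$ and
a part on $S$ with positive essential spectrum. The spectral flow is therefore the
change in the number of non-positive eigenvalues of the second part. The last
assertion follows, since $\NT(K,p)-\nu(p)$ is the largest dimension of a subspace
of $S$ on which $Q_p$ is negative definite.
\end{proof}

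In particular~\eqref{eq:xi} holds.

\subsection*{Removing multiple eigenvalues}
Let $U\subset\Mp$ be open and non-empty. We denote by $\cP_U$ the set of smooth
pairs which equal $\one$ outside a compact subset of $U$, and by $\cG_U$ the set
of metrics in $\cP_U$. A \emph{smooth family} in $\cP_U$ is jointly smooth in the
point and the parameters, and is supported in a fixed compact subset of $U$. Paths
are reparametrized to be constant near their ends, so that they can be
concatenated. If $p\in\cP_U$, a non-zero element of $\ker A_p$ cannot vanish on a
non-empty open set, by Aronszajn's unique continuation theorem~\cite{aron}.

We recall two facts of first order perturbation theory. Let $(p_z)$ be a smooth
family and $F=\ker A_{p_{z_0}}$.
\begin{itemize}
\item[(P1)] For $z$ near $z_0$, the Schur complement of $A_{p_z}$ with respect to
  $V=F\oplus F^\perp$ is a symmetric form $\Sigma(z)$ on $F$. It is smooth in
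  $z$, has nullity $\nu(p_z)$ and vanishes at $z_0$. Its derivative at $z_0$ is
  that of $Q_{p_z}|_F$.
\item[(P2)] If $z$ is a real parameter and this derivative is definite, then
  $\nu(p_z)=0$ for $z\ne z_0$ near $z_0$. Moreover $\xi(p_z)$ equals
  $\xi(p_{z_0})$ on one side of $z_0$ and $(\xi-\nu)(p_{z_0})$ on the other.
\end{itemize}

\begin{lemma}
\label{lem:generic}
Let $(a_z,\rho_z)$ be a smooth family in $\cP_U$, defined near a compact set
$Z\subset\R^2$. There are $\varphi\in\Cci(U)$ of arbitrarily small supremum norm
such that $\nu(a_z,e^\varphi\rho_z)\le1$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Let $u,v$ be linearly independent elements of the kernel at some $z$. Then
$u^2,uv,v^2$ are linearly independent on $U$. Indeed, the zero set of a non-zero
quadratic form on $\R^2$ lies in two lines. A linear relation would therefore
cover $U$ by the zero sets of two non-zero elements of the kernel, and these sets
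are closed and nowhere dense.

The triples $(z,u,v)$ with $z\in Z$ and $u,v$ orthonormal in the kernel form a
compact set, since the operators are Fredholm. Hence there are
$\varphi_1,\dots,\varphi_n\in\Cci(U)$ such that, for each triple, the vectors
$\int\varphi_i\rho_z\,(u^2,uv,v^2)$ span $\R^3$. Put
$p_{z,y}:=(a_z,e^{\sum y_i\varphi_i}\rho_z)$. By the same compactness, the spanning
property persists for $p_{z,y}$ if $z\in Z$ and $y$ lies in a small ball
$Y\subset\R^n$ around $0$.

Suppose that $\nu(p_{z,y})=l\ge2$ at some point of $Z\times Y$. By (P1), the nearby
points with $\nu=l$ are zeros of $\Sigma$, and three entries of $\Sigma$ have
independent differentials. So $\{\nu\ge2\}\subset Z\times Y$ is covered by countably
many submanifolds of dimension $n+2-3$. Its projection to $Y$ is a null set, and
we choose $y$ outside this set.
\end{proof}

\subsection*{Laminations}
The next lemma allows us to ignore the constraint~\eqref{eq:det}.

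\begin{lemma}
\label{lem:lam}
Let $d\ge3$ and $l\ge0$. Let $p_t=(a_t,\rho_t)$, $0\le t\le1$, be a smooth path in
$\cP_U$ with $\nu(p_t)\le l$ for all $t$, and with $p_t\in\cG_U$ for $t$ near $0$
and $1$. Then there is a smooth path in $\cG_U$ with the same end points along
which $\nu\le l$. At any prescribed $t$, its density $\tilde\rho_t$ can be chosen
with $|\int(\tilde\rho_t-\rho_t)|$ arbitrarily small.
\end{lemma}

\begin{proof}
Put $\alpha:=1/(d-2)$, and call $f:=\rho\,(\det a)^{-\alpha}$ the \emph{weight} of
the path. Then $\log f\in\Cci((0,1)\times U)$, and we have to achieve $f=1$.

Let $\Phi(\sigma)$ and $\Psi(\sigma)$ be the mean values over
$\vartheta\in[0,2\pi]$ of $(1+\sigma\cos\vartheta)^\alpha$ and
$(1+\sigma\cos\vartheta)^\alpha\cos\vartheta$. They are analytic near $0$, with
$\Phi=1+O(\sigma^2)$ and $\Psi=\alpha\sigma/2+O(\sigma^2)$. So $(1-\Phi)/\Psi$ is
analytic near $0$ and vanishes at $0$. Fix $\sigma_0\in(0,1/2)$ such that $\Psi>0$
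and $|1-\Phi|\le\Psi/4$ on $(0,\sigma_0]$.

Split $\log f$ by a partition of unity, and divide each piece into sufficiently
many equal parts. This gives $f=f_1\cdots f_N$, where $|f_i-1|\le\Psi(\sigma_0)/4$
and $f_i-1\in\Cci((0,1)\times U_i)$ for coordinate balls $U_i\subset U$. By
induction it suffices to replace the path by one of weight $f/f_1$.

Choose $\sigma\in\Cci((0,1)\times U_1)$ with $0\le\sigma\le\sigma_0$ and
$\sigma=\sigma_0$ on $\supp(f_1-1)$. Put
\[
  \sigma':=\frac{1-\Phi}{\Psi}(\sigma)+\frac{f_1-1}{\Psi(\sigma_0)},\qquad
  w(\vartheta):=(1+\sigma\cos\vartheta)^\alpha(1+\sigma'\cos\vartheta).
\]
Then $\sigma'$ is smooth, $\supp\sigma'\subset\supp\sigma$ and $|\sigma'|\le1/2$.
The mean value of $w$ is $\Phi(\sigma)+\sigma'\Psi(\sigma)=f_1$.

Let $y$ be the first coordinate on $U_1$. The Gram--Schmidt process gives a
coframe $e^1,\dots,e^d$, smooth in $(t,x)$ and orthonormal for
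$\langle a_t\,\cdot,\cdot\rangle$, with $e^1$ proportional to $\dd y$. Define a
symmetric field $h_t$, extended by zero outside $U_1$, by
\[
  \langle h_t\omega,\omega\rangle
  =\sigma\omega_2^2+\sigma'(\omega_3^2+\dots+\omega_d^2),
  \qquad \omega=\sum\omega_ie^i .
\]
Note that $h_t\,\dd y=0$. Consider the paths $p^n_t=(a_t^n,\rho_t^n)$ with
\[
  a^n_t:=a_t+\cos(ny)\,h_t,\qquad \rho^n_t:=\rho_t\,w(ny)/f_1 .
\]
They agree with $p_t$ outside $\supp\sigma$, and they are bounded and positive
uniformly in $n$. Since $(\det a^n_t)^\alpha=(\det a_t)^\alpha w(ny)$, their weight
is $f/f_1$. If $t_n\to t$, then $\rho^n_{t_n}\to\rho_t$ weakly-$*$ in $L_\infty$.
This gives the assertion on the densities.

It remains to show that $\nu(p^n_t)\le l$ for all $t$ when $n$ is large. Otherwise,
along a subsequence, there are $t_n\to t$ and $u_n\in\ker A_{p^n_{t_n}}$ with
$\|u_n\|=1$ which are $L_2$-orthogonal to $\ker A_{p_t}$. The $u_n$ are bounded in
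$V$. They lie in the space $S$ of a compact set containing all supports. So we may
assume that $u_n\to u$ weakly in $V$ and strongly in $L_2$. Let $v\in\Cci(\Mp)$.
Since $\langle\dd y,h_{t_n}\dd v\rangle=0$, integration by parts produces no
derivative of the cosine:
\[
  \int\cos(ny)\langle h_{t_n}\dd u_n,\dd v\rangle
  =\int\cos(ny)\,u_n\,\dd^*(h_{t_n}\dd v)\longrightarrow0 .
\]
The limit holds by the Riemann--Lebesgue lemma, as $u_n\,\dd^*(h_{t_n}\dd v)$
converges in $L_1$. Hence $0=Q_{p^n_{t_n}}(u_n,v)\to Q_{p_t}(u,v)$. Thus $u$ lies in
$\ker A_{p_t}$ and is orthogonal to it, which contradicts $\|u\|=1$.
\end{proof}

\section{Eigenvalues in gaps}
\label{sec:main}

We begin with the lower bound, in a form slightly stronger than
Theorem~\ref{thm:main}(i).

\begin{lemma}
\label{lem:lower}
Let $(p_t)$ be a path in $\cP$ from $\one$ to $p$. For each integer $j$ with
$0<j\le\xi(p)$ or $(\xi-\nu)(p)<j\le0$ there is $t$ such that
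$(\xi-\nu)(p_t)<j\le\xi(p_t)$. Consequently
\[
  \sum_t\nu(p_t)\ge\max\{\xi(p),\ \nu(p)-\xi(p)\}\ge|\xi(p)|.
\]
\end{lemma}

\begin{proof}
The parameter sets $\{\xi<j\}$ and $\{\xi-\nu\ge j\}$ are disjoint, and open
by~\eqref{eq:semi}. One of them contains the initial point but not the final
point, so they do not cover the interval. A given $t$ serves for at most
$\nu(p_t)$ values of $j$.
\end{proof}

For the converse we show that pairs with $\nu=0$ and equal $\xi$ can be joined
without crossings. On surfaces the monotone deformation may change $\rho$ only,
and we need to know that this lowers $\xi$ far enough.

\begin{lemma}
\label{lem:light}
For $p=(a,\rho)\in\cP_\Mp$ and $p'\in\cP$ there is $0\le\varphi\in\Cci(\Mp)$ with
$\xi(a,e^{-\varphi}\rho)\le\xi(p')$.
\end{lemma}

\begin{proof}
By (P2) and unique continuation, we may first decrease $\rho$ slightly in a ball
and assume $\nu(p)=0$. Let $n\le\rank1_{(0,\lambda)}(\Delta_p)$ be finite. We show
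that $\xi$ can be lowered by $n$. In this proof, scalar products and norms are
those of $L_2(\rho)$.

The form $\langle\Delta_pu,(\Delta_p-\lambda)u\rangle$ is negative definite on an
$n$-dimensional space $F$. We may take $F\subset\Cci(\Mp)$, since $\Cci(\Mp)$ is an
operator core by completeness. With $f:=(\Delta_p-\lambda)u$ the form equals
$\|f\|^2+\lambda\langle f,u\rangle$. So there is $\lambda'\in(0,\lambda)$ with
$\|f\|^2/\lambda'+\langle f,u\rangle<0$ for $0\ne u\in F$.

Choose $\varphi\ge0$ with $\lambda(1-e^{-\varphi})\ge\lambda'$ on the supports of
the elements of $F$. Put $\hat p:=(a,e^{-\varphi}\rho)$, and let $K$ be a compact
neighbourhood of $\supp\varphi$. If $Q_{\hat p}\le0$ on a subspace $G\subset S$,
then for $v\in G$ and $u\in F$
\[
  Q_p(v+u)\le-\lambda'\int_{\supp u}\rho v^2+2\langle f,v\rangle+\langle f,u\rangle
  \le\|f\|^2/\lambda'+\langle f,u\rangle .
\]
The right hand side is negative for $u\ne0$. So $G\cap F=0$ and $Q_p\le0$ on
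$G\oplus F$. By Lemma~\ref{lem:formula}, $\xi(\hat p)\le\xi(p)-n$.

If the rank is infinite, we are done. Otherwise let $n$ be the rank. Then $A_p$ has
positive essential spectrum, and this persists along paths of Fredholm operators.
So $\xi$ differs from $\rank1_{[0,\lambda]}(\Delta_{\,\cdot})$ by a constant on
$\cP$, and
\[
  \xi(p)-n-\xi(p')=\dim\ker\Delta_p-\rank1_{[0,\lambda]}(\Delta_{p'})\le0 .
\]
The last step holds because the kernels of $\Delta_p$ and $\Delta_{p'}$ both
consist of the square integrable constants.
\end{proof}

\begin{theorem}
\label{thm:conn}
Let $\mathcal X$ be $\cP_U$ or $\cG_U$ if $d\ge3$, and $\cG_\Mp$ if $d=2$. Suppose
that $p',p''\in\mathcal X$ satisfy $\nu(p')=\nu(p'')=0$ and $\xi(p')=\xi(p'')$. Then
they are joined by a smooth path in $\mathcal X$ along which $\nu=0$.
\end{theorem}

\begin{proof}
For $d\ge3$ it suffices to treat $\cP_U$, by Lemma~\ref{lem:lam}. Let
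$j:=\xi(p')$. We first construct a smooth family $p_{t,s}$ in $\mathcal X$, for
$(t,s)\in[0,1]\times[-L,L]$, such that $p_{0,0}=p'$, $p_{1,0}=p''$, the form
$Q_{p_{t,s}}$ is non-increasing in $s$, and
\begin{equation}
  \label{eq:ends}
  \xi(p_{t,-L})\le j\le(\xi-\nu)(p_{t,L})\qquad\text{for all }t.
\end{equation}

If $d\ge3$, let $(a_t,\rho_t)$ be the segment of pairs from $p'$ to $p''$. Choose
$0\le\chi\in\Cci(U)$ with $\chi=1$ wherever $p'\ne p''$, and put
$p_{t,s}:=(e^{-s\chi}a_t,e^{s\chi}\rho_t)$. For large $L$ we have
$Q_{p_{t,L}}\le Q_{p'}\le Q_{p_{t,-L}}$, and~\eqref{eq:ends} follows from
Lemma~\ref{lem:formula}.

If $d=2$, let $(a_t,\rho_t)$ be the segment of metrics, and put
$p_{t,s}:=(a_t,e^{s\chi}\rho_t)$. These are metrics by~\eqref{eq:det}. By
Lemma~\ref{lem:light}, \eqref{eq:semi} and compactness, there are finitely many
functions $0\le\varphi\in\Cci(\Mp)$ such that for each $t$ one of them satisfies
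$\xi(a_t,e^{-\varphi}\rho_t)\le j$. Let $0\le\chi\in\Cci(\Mp)$ equal $1$ on their
supports and on some ball $B$. For large $L$, the first inequality
in~\eqref{eq:ends} holds by monotonicity. So does the second, because on any given
finite-dimensional subspace of $\Cci(B)$ the forms $Q_{p_{t,L}}$ are negative
definite for large $L$.

Now multiply all densities by a factor $e^\varphi$ from Lemma~\ref{lem:generic},
so that $\nu\le1$ on the whole rectangle. If $\varphi$ is small,
then~\eqref{eq:ends} persists by~\eqref{eq:semi}. Also, the new end points are
joined to the old ones through the factors $e^{\theta\varphi}$, $0\le\theta\le1$,
with $\nu=0$ and $\xi=j$ on the way.

For fixed $t$, the sets $\{s:\xi\le j\}$ and $\{s:\xi-\nu\ge j\}$ are non-empty,
relatively open intervals in $[-L,L]$. They cover $[-L,L]$ because $\nu\le1$. Their
intersection $I_t$ is therefore a non-empty interval, and $\nu=0$ on it. The set
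$\{(t,s):s\in I_t\}$ is relatively open, has convex fibres, and contains $(0,0)$
and $(1,0)$. A partition of unity gives a smooth function $s(t)\in I_t$ with
$s(0)=s(1)=0$. The required path is $p_{t,s(t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Lemma~\ref{lem:lower}. For (ii), let
$\chi\in\Cci(\Mp)$, $0\le\chi\le1$, equal $1$ on a large compact set.
By~\eqref{eq:semi}, $\nu=0$ and $\xi$ is constant on the segment from
$g_0+\chi(g-g_0)$ to $g$. So we may assume that $g\in\cG_U$, where $U$ is the given
neighbourhood if $d\ge3$, and $U=\Mp$ if $d=2$ or if none is given.

Apply Lemma~\ref{lem:generic} to the segment from $g_0$ to $g$, and restore the end
points as in the last proof. If $d\ge3$, apply Lemma~\ref{lem:lam} with $l=1$. We
obtain a path in $\cG_U$ from $g_0$ to $g$ with $\nu\le1$. By
Lemma~\ref{lem:lower}, for each $j$ with
$\min\{0,\xi(g)\}<j\le\max\{0,\xi(g)\}$ it contains a metric $g^{(j)}$ with
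$\nu=1$ and $\xi=j$.

Let $u$ span the kernel at $g^{(j)}$. By unique continuation and $\lambda>0$, the
form $\dd u$ does not vanish identically on $U$. Choose $0\le\psi\in\Cci(U)$ with
$\psi\,\dd u\not\equiv0$. With norms and volume taken in $g^{(j)}$, put
$h:=\psi\,(\dd u\otimes\dd u-d^{-1}|\dd u|^2g^{(j)})$. This tensor is trace-free,
so
\[
  \frac{\dd}{\dd s}\Big|_{s=0}Q_{g^{(j)}+sh}(u)
  =-\Bigl(1-\frac1d\Bigr)\int\psi\,|\dd u|^4<0 .
\]
By (P2), a short piece of the line $g^{(j)}+sh$ has exactly one crossing, which is
simple, and its end points have $\nu=0$ and $\xi=j-1$ resp.\ $\xi=j$. By
Theorem~\ref{thm:conn}, these $|\xi(g)|$ pieces can be linked in order with each
other, with $g_0$ and with $g$ by paths in $\cG_U$ without crossings.
\end{proof}

\section{Dirichlet and Neumann boundary conditions}
\label{sec:DN}

\subsection*{The boundary term}
Let $\Mp$ be periodic, and let $K$ and $g$ be as in Theorem~\ref{thm:bdry}. Let $p$
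be the pair which equals $\one$ on $K$ and $g$ outside $K$. We take $\eps$ so small
that $|p-\one|\le\eps_0$. By~\eqref{eq:inv}, $\nu=0$ on the segment from $\one$ to
$p$. Hence $\xi(p)=0$, and Lemma~\ref{lem:formula} gives
\begin{equation}
  \label{eq:xi.p}
  \xi(g)=\NT(K,g)-\NT(K,p).
\end{equation}
For $\Omega=\mathring K$ and $\Omega=\Mp\setminus K$ define
\[
  Z(\Omega):=\{\,u\in H^1(\Omega):Q^\Omega_p(u,v)=0
  \text{ for all }v\in H^1_0(\Omega)\,\},\qquad
  \beta(\Omega):=\ind(Q_p^\Omega,Z(\Omega)).
\]

\begin{lemma}
\label{lem:beta}
We have $\beta(\Omega)\le Cb(K)$, with $C$ independent of $K$ and $g$.
If~\eqref{eq:gap} holds and $\eps$ is small enough, then $\beta(\Omega)=0$.
\end{lemma}

\begin{proof}
Let $r:=\dist(\cdot,\Mp\setminus\Omega)$ and $L:=\{0<r\le3\}$. Take piecewise linear
functions $\eta,\psi$ of $r$ with values in $[0,1]$ as follows: $\eta=0$ for
$r\le1$ and $\eta=1$ for $r\ge2$, while $\psi=1$ on $[1,2]$ and $\psi=0$ outside
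$[1/2,3]$. Let $u\in Z(\Omega)$. The equation $Q_p(u,\psi^2u)=0$ gives the
Caccioppoli inequality $\|\psi\,\dd u\|\le C\|u\|_L$. Since $Q_p(u,\eta v)=0$ for all
$v\in V$, \eqref{eq:comm} and~\eqref{eq:inv} give $\|\eta u\|_1\le C\|u\|_L$. Hence
$\|u\|_\Omega\le C\|u\|_L$. If also $Q^\Omega_p(u)\le0$, we obtain
\begin{equation}
  \label{eq:layer}
  \|\dd u\|_\Omega^2\le\Lambda\|u\|_L^2,
\end{equation}
with $\Lambda$ independent of $K$ and $g$.

Up to a null set, $L$ is covered by cells whose interiors lie in $\Omega$ and which
are within distance $3$ of $\partial K$. By periodicity there are at most $Cb(K)$ of
them. On each, require $u$ to be orthogonal to the Neumann eigenfunctions of $g_0$
with eigenvalue at most $\Lambda$. These are at most $C'b(K)$ linear conditions.
Together with~\eqref{eq:layer} they force $u=0$ on $L$, and hence on $\Omega$. This
proves the first assertion.

If $\eps$ is small, the min-max principle shows that~\eqref{eq:gap} holds on every
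cell with the coefficients $p$. On such a cell, $Q_p$ is negative definite on the
span $F$ of the first $k$ Dirichlet eigenfunctions, and any solution $u$ is
$Q_p$-orthogonal to $F$. If $u\ne0$ and $Q_p(u)\le0$ on the cell, then $Q_p\le0$ on
the $(k+1)$-dimensional space $F\oplus\R u$. This contradicts
$\lambda<\lambda^{\mathrm N}_{k+1}$. Summing over the cells, we see that
$Q_p^\Omega$ is positive definite on $Z(\Omega)$.
\end{proof}

\begin{lemma}
\label{lem:brack}
For $q=g$ and for $q=p$ we have
\begin{equation}
  \label{eq:br1}
  \ND(K,q)\le\NT(K,q)-\dim E\le\NN(K,q)+\beta(\Mp\setminus K).
\end{equation}
Furthermore,
\begin{equation}
  \label{eq:br2}
  \NN(K,g_0)\le\ND(K,g_0)+\beta(\mathring K).
\end{equation}
\end{lemma}

\begin{proof}
The subspaces $H^1_0(\mathring K)$ and $E$ of $S$ intersect trivially and are
$Q_q$-orthogonal, and $Q_q=0$ on $E$. This gives the first inequality
in~\eqref{eq:br1}.

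For the second, let $Q_q\le0$ on a subspace $F\subset S$. Let $F'$ consist of those
$u\in F$ for which $Q_q(u,E)=0$ and $u|_K$ is orthogonal to the first $\NN(K,q)$
Neumann eigenfunctions of $(K,q)$. Its codimension is at most $\dim E+\NN(K,q)$. For
$u\in F'$ we have $Q^K_q(u)\ge0$, with equality only if $u|_K=0$. So restriction to
$\Mp\setminus K$ maps $F'$ injectively onto a subspace of $Z(\Mp\setminus K)$ on
which the form is non-positive. Thus $\dim F'\le\beta(\Mp\setminus K)$.

For~\eqref{eq:br2}, let $F$ and $G$ be the Neumann and Dirichlet spectral subspaces
of $(K,g_0)$ for $[0,\lambda]$. The form $Q^K$ is coercive on the spectral
complement $G'$ of $G$ in $H^1_0(\mathring K)$. For $u\in F$ with $Q^K(u,G)=0$, let
$w\in G'$ solve $Q^K(w,\cdot)=Q^K(u,\cdot)$ on $G'$. Then $u-w\in Z(\mathring K)$ and
$Q^K(u-w)=Q^K(u)-Q^K(w)\le0$. The linear map $u\mapsto u-w$ is injective because
$F\cap G'=0$. Hence $\dim F-\dim G\le\beta(\mathring K)$.
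\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdry}]
Since $p=g_0$ on $K$, \eqref{eq:xi.p} and~\eqref{eq:br1} give
\[
  \ND(K,g)-\NN(K,g_0)-\beta(\Mp\setminus K)\le\xi(g)
  \le\NN(K,g)-\ND(K,g_0)+\beta(\Mp\setminus K).
\]
Now apply~\eqref{eq:br2} and Lemma~\ref{lem:beta}.
\end{proof}

\subsection*{Large domains}
We turn to Theorem~\ref{thm:ae}. Fix a closed ball $K$ around $x_0$ and
$\chi\in\Cci(\Mp)$ with $\chi=1$ near $K$, and put $r:=\dist(\cdot,x_0)$. Fix one of
the two boundary conditions. Let $\Delta_m$ be the corresponding Laplacian of
$(K_m,g_0)$ and $V_m$ its form domain. We always take $m$ large. The operator
$\Delta_m$ may have eigenvalues in the gap, but their eigenfunctions are small on
$\supp\chi$.

\begin{lemma}
\label{lem:decay}
Every positive $\lambda_0\notin\spec\Delta_{g_0}$ is the midpoint of a compact
interval $J$ with the following property. If $(\phi_{m,i})_i$ are orthonormal
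eigenfunctions of $\Delta_m$ spanning the range of $P_m:=1_J(\Delta_m)$, then
$\sum_i\|\chi\phi_{m,i}\|_1^2\le Ce^{-2cR_m}$ with $c,C>0$ independent of $m$.
\end{lemma}

\begin{proof}
We use exponential weights as in the Combes--Thomas argument. Let $\delta\le1$ be
the half length of $J$, let $c\le1$, and put $\kappa:=e^{-c(R_m-1)}$ and
$\zeta:=(e^{-cr}-\kappa)_+$. Then $\supp\zeta\subset\mathring K_m$ and
$|\dd\zeta|\le c(\zeta+\kappa)$. For $\phi\in\ran P_m$ we have
$\|\phi\|_1\le C\|\phi\|$. So~\eqref{eq:comm} and~\eqref{eq:inv}, taken at the level
$\lambda_0$, give
\[
  \|\zeta\phi\|_1\le C_0\|\zeta(\Delta_m-\lambda_0)\phi\|
  +C_1c\,(\|\zeta\phi\|_1+\kappa\|\phi\|),
\]
where $C_0,C_1$ do not depend on $c,\delta,m$. Choose $C_1c\le1/2$ and
$C_0\delta\le1/4$. Since $(\Delta_m-\lambda_0)\phi\in\ran P_m$ has norm at most
$\delta\|\phi\|$, the operator norm on $L_2$ satisfies
$\|\zeta P_m\|\le\frac12\|\zeta P_m\|+\kappa$. Thus $\|\zeta P_m\|\le2\kappa$.

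On a fixed compact neighbourhood of $\supp\chi$ the function $\zeta$ is bounded
below uniformly in $m$, and $\Delta_m$ acts on $\ran P_m$ with uniformly bounded
norm. Interior elliptic estimates and the Sobolev embedding therefore give
$|\phi(x)|+|\dd\phi(x)|\le C\kappa\|\phi\|$ for $x\in\supp\chi$. Taking the supremum
over $\phi$ yields $\sum_i(|\phi_{m,i}(x)|^2+|\dd\phi_{m,i}(x)|^2)\le C\kappa^2$, and
we integrate over $\supp\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
\emph{The exceptional set.} Let $\lambda_{m,i}$ be the eigenvalue of $\phi_{m,i}$,
and define operators on $V$ by
\[
  \Theta_m(\lambda):=\sum_i
  \frac{\langle\,\cdot\,,\chi\phi_{m,i}\rangle_1\,\chi\phi_{m,i}}
       {\lambda_{m,i}-\lambda}.
\]
The Hilbert transform is of weak type $(1,1)$ for Hilbert space valued
functions~\cite[Chapter~II, \S5]{stein}. Approximating point masses, we get the
following for finitely many vectors $X_i$ and reals $x_i$: the set of $x$ with
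$\|\sum X_i/(x_i-x)\|>s$ has measure at most $Cs^{-1}\sum\|X_i\|$. We apply this in
the Hilbert--Schmidt class. It shows that $\|\Theta_m(\lambda)\|\le e^{-cR_m}$ outside
a set of measure at most $Ce^{-cR_m}$. These measures are summable, so
$\|\Theta_m(\lambda)\|\to0$ for almost every $\lambda$.

If $K_m=M^m$, Neumann bracketing shows that there are at most $Cm$ eigenvalues
$\lambda_{m,i}$. Outside the intervals of radius $e^{-cR_m}$ around them we have
$\|\Theta_m(\lambda)\|\le Ce^{-cR_m}$. Since $\sum_m me^{-scR_m}<\infty$ for every
$s>0$, convergence then fails only on a set of Hausdorff dimension zero.

Consider both boundary conditions, all balls $K$ of integer radius, and countably
many intervals $J$ whose interiors cover $(0,\infty)\setminus\spec\Delta_{g_0}$. Let
$\mathcal E$ be the union of the sets where convergence fails, together with the
countably many eigenvalues of the operators $\Delta_m$ and of the Dirichlet
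Laplacians on the sets $\Mp\setminus K$.

\emph{Convergence of the discrete problems.} Let $\lambda\notin\mathcal E$ lie in
the interior of $J$, and let $g=g_\tau$ be supported in $K$. Then $E=0$ and $W=W_0$.
On $V_m$, all forms are integrated over $K_m$. For $u\in S$ define $T_mu\in V_m$ by
\[
  Q(T_mu,v)=Q(u,\chi v)\qquad\text{for all }v\in V_m .
\]
Let $\eta_m$ equal $1$ for $r\le R_m/4$ and $0$ for $r\ge R_m/2$, and be linear in
$r$ in between. Since $(\eta_m-\chi)v\in W$, we have $Q(u,\chi v)=Q(u,\eta_mv)$.
By~\eqref{eq:comm}, the function $w:=T_mu-\eta_mu$ satisfies
$|Q(w,v)|\le CR_m^{-1}\|u\|_1\|v\|_1$. The spectral theorem gives
$\|(1-P_m)w\|_1\le CR_m^{-1}\|u\|_1$. Moreover
$\chi P_mT_mu=\Theta_m(\lambda)A_\one u$. With Lemma~\ref{lem:decay} we conclude
that
\[
  \chi T_mu-\chi u=\chi(1-P_m)w+\Theta_m(\lambda)A_\one u-\chi P_m\eta_mu
  \longrightarrow0
\]
in $V$, uniformly for $\|u\|_1\le1$. Hence, for $q=g$ and $q=g_0$ and with the same
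uniformity,
\begin{equation}
  \label{eq:conv}
  Q_q(T_mu)=Q(u,\chi T_mu)+(Q_q-Q)(\chi T_mu)\longrightarrow Q_q(u).
\end{equation}

Let $\pi\colon V\to S$ be the projection along $W$, and put $\Pi_mv:=\pi(\chi v)$ for
$v\in V_m$. Then $\Pi_mT_m\to\mathrm{id}_S$ in norm. So for large $m$ the map $T_m$ is
injective, and $V_m=\ker\Pi_m\oplus T_mS$ is a topological direct sum. An element
$v\in\ker\Pi_m$ satisfies $\chi v\in W$, and so vanishes on $K$. Therefore the sum is
$Q_q$-orthogonal, and $Q_g=Q$ on $\ker\Pi_m$. It follows that
\[
  D_m:=\ind(Q_g,V_m)-\ind(Q,V_m)=\ind(Q_g\circ T_m,S)-\ind(Q\circ T_m,S).
\]
The forms $Q_g$ and $Q$ on $S$ have positive essential spectrum and nullities
$\nu(g)$ and $0$. By~\eqref{eq:conv} we get $\xi(g)-\nu(g)\le D_m\le\xi(g)$ for large
$m$. Lemma~\ref{lem:lower} now gives $\cN(\tau,\lambda)\ge|D_m|$, and $D_m=\xi(g)$ if
$\nu(g)=0$. Since $D_m$ is the difference of the Dirichlet resp.\ Neumann counting
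functions, the theorem follows.
\end{proof}

\section{Examples of perturbations}
\label{sec:ex}

\subsection*{Necessity of the boundary term}
Let $f$ be a smooth, positive, non-constant function of period $1$. Consider
$X:=\R\times(\R/2\pi\Z)$ with the metric $\dd x^2+f(x)^2\dd\vartheta^2$. On functions
of $x$ the Laplacian is $-f^{-1}(fu')'$. This is unitarily equivalent to Hill's
operator with the non-constant potential $(\sqrt f)''/\sqrt f$, which has an open
bounded gap by Borg's theorem~\cite{borg}. Fix $\mu>0$ in this gap. Multiplying $f$
by a small constant moves the spectrum of all other angular modes above $\mu+1$.
Then $\mu$ lies in a gap of $\Delta_X$.

There is a real Floquet solution $u(x)\not\equiv0$ at the level $\mu$. It oscillates
because $\mu>0$, so both $u$ and $u'$ have zeros. Take the period cell
$M=\{y\le x\le y+1\}$. If $u(y)=0$ resp.\ $u'(y)=0$, then $\mu$ is a Dirichlet resp.\
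Neumann eigenvalue of every finite union of consecutive cells.

\begin{proposition}
\label{prop:exc}
Let $u'(y)=0$ and $\lambda=\mu$. There is a smooth family on $X$, supported in $M$,
for which~\eqref{eq:postN} fails at $\tau=1$ for every finite union $K\supset M$ of
consecutive cells.
\end{proposition}

\begin{proof}
Let $g_\tau:=e^{-\tau\psi}g_0$ with $0\le\psi\in\Cci(\mathring M)$ small and non-zero.
Then $\cN(1,\lambda)=0$ by~\eqref{eq:inv}. Since $d=2$, we have $Q^K\le Q^K_{g_1}$ and
$Q^K_{g_1}(u)>0$. If $Q^K_{g_1}\le0$ on a subspace $F\subset H^1(\mathring K)$, then
$u\notin F$. As $u$ is in the kernel of $Q^K$, we get $Q^K\le0$ on $F\oplus\R u$. Thus
$\NN(K,g_0)\ge\NN(K,g_1)+1$.
\end{proof}

\begin{proposition}
\label{prop:sharp}
Let $n\ge2$, and fix one of the inequalities~\eqref{eq:postD}, \eqref{eq:postN}. There
are a $\Z^n$-periodic manifold and a level $\lambda$ in a gap with the following
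property. For every cube $K$ of $L^n$ cells there is a smooth family supported in $K$
with $\cN(1,\lambda)=0$, while the right hand side of the inequality at $\tau=1$ is at
least $L^{n-1}\ge c\,b(K)$.
\end{proposition}

\begin{proof}
Let $3\delta:=\min\{1,\dist(\mu,\spec\Delta_X)\}$ and $0<\eps<\delta$. By attaching
small cylindrical ends to a closed surface one obtains period cells whose Dirichlet
and Neumann eigenvalues converge to those of the surface~\cite[Theorem~5.2]{post}. So
there is a $\Z^{n-1}$-periodic surface $Y$ whose cell satisfies
$\lambda^{\mathrm D}_1<\eps$ and $\lambda_2^{\mathrm N}>\mu+1$. By bracketing,
$\spec\Delta_Y\subset[0,\eps]\cup[\mu+1,\infty)$, and a union of $L^{n-1}$ cells has
$L^{n-1}$ eigenvalues in $[0,\eps]$ for either boundary condition.

Put $\Mp:=X\times Y$. For~\eqref{eq:postD} take $u(y)=0$ and $\lambda:=\mu-\eps$.
For~\eqref{eq:postN} take $u'(y)=0$ and $\lambda:=\mu+\eps$. In both cases
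$\dist(\lambda,\spec\Delta_\Mp)\ge\delta$. By~\eqref{eq:inv} there is $\kappa>0$,
independent of $\eps$, such that $\nu(e^\varphi g_0)=0$ for all compactly supported
$\varphi$ with $|\varphi|\le\kappa$. Fix $\eps$ with $e^\kappa(\mu-\eps)>\mu+\eps$.

The cube $K$ has at least $L^{n-1}$ Dirichlet resp.\ Neumann eigenvalues in
$[\mu,\mu+\eps]$. Multiplying the metric on $K$ by $e^{\kappa}$ resp.\ $e^{-\kappa}$
moves all of them strictly past $\lambda$, and moves no eigenvalue in the opposite
direction. Finally let $g_\tau:=e^{\pm\tau\kappa\psi}g_0$ with
$\psi\in\Cci(\mathring K)$, $0\le\psi\le1$. As $\psi\nearrow1$, the coefficients at
$\tau=1$ converge almost everywhere on $K$ with uniform ellipticity, so the
eigenvalues converge. A suitable $\psi$ gives the assertion.
\end{proof}

\subsection*{Large volume without crossings}
A semi-classical argument in the introduction of~\cite{post} suggests a lower bound on
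$\cN(\tau,\lambda)$ proportional to the change of volume. For $d\ge3$ no such bound
holds for general families, even under~\eqref{eq:gap}. This is akin to the existence
of metrics with unit volume and large first eigenvalue~\cite{cd}.

\begin{proposition}
Let $d\ge3$, and let $U$ be a bounded, connected, open set with
$\lambda_1^{\mathrm D}(U)<\lambda$. There is a smooth admissible family supported in
$U$ with $\cN(\tau,\lambda)=0$ for all $\tau\ge0$ and
$\sup_\tau\vol(U,g_\tau)=\infty$.
\end{proposition}

\begin{proof}
Choose $\phi\in\Cci(U)$ with $Q(\phi)<0$, and $0\le\chi\in\Cci(U)$ such that
$\{\chi>0\}$ is connected and contains $\supp\phi$. Let $K:=\overline U$ and
$n:=\NT(K,g_0)$. Then $Q$ is negative definite on some $n$-dimensional space
$F=\R\phi\oplus F'\subset S$. Fix $T>0$ and put
$p_s:=(e^{s\chi}\,\mathrm{id},1+T\chi)$. Lemma~\ref{lem:formula} gives
$(\xi-\nu)(p_0)\ge0$.

We claim that $\xi(p_s)\le0$ for large $s$. Otherwise there are $s\to\infty$ and
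$u_s\in S$ with $\|u_s\|=1$ and $Q_{p_s}(u_s)\le0$ which satisfy the $n$ conditions
$Q(u_s,F')=0$ and $\int\chi u_s=0$. The integrals $\int e^{s\chi}|\dd u_s|^2$ are
bounded. So a subsequence converges, weakly in $S$ and strongly in $L_2$, to some
$u\ne0$ which is constant on $\{\chi>0\}$. Since $\int\chi u=0$, the constant is zero.
Thus $Q(u,F)=0$ and $Q(u)\le\lambda T\int\chi u^2=0$. Then $Q\le0$ on $F\oplus\R u$,
which contradicts the definition of $n$.

As in the proof of Theorem~\ref{thm:conn}, Lemma~\ref{lem:generic} yields a value of
$s$ and a small $\varphi$ such that
$(e^{s\chi}\,\mathrm{id},e^\varphi(1+T\chi))$ has $\nu=\xi=0$. By that theorem, this
pair lies on a loop in $\cP_U$ based at $g_0$ with $\nu=0$. Lemma~\ref{lem:lam} turns
it into a loop of metrics without crossings on which the volume of $U$ exceeds
$\frac T2\int\chi$. Concatenate these loops for $T=1,2,\dots$
\end{proof}

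\subsection*{An obstruction on surfaces}
Finally we show that for $d=2$ the support in Theorem~\ref{thm:main}(ii) may have to
be enlarged. The example is a closed surface. On the torus, the first non-zero
eigenvalue satisfies $\lambda_2\cdot\vol\le8\pi^2/\sqrt3$, with equality only for the
equilateral flat torus~\cite{nad,ckm}. Along a maximizing sequence, the conformal
classes subconverge modulo diffeomorphisms to the class of a maximizer~\cite{knps}.
Hence there is $\delta\in(0,1)$ such that
\begin{equation}
  \label{eq:rect}
  \lambda_2\cdot\vol\le(1-\delta)^2\,8\pi^2/\sqrt3
\end{equation}
for all metrics conformal to a rectangular flat torus.

\begin{proposition}
\label{prop:torus}
Let $\Mp=\mathbb C/(\Z+e^{i\pi/3}\Z)$ be flat, and let
$\lambda:=(1-\delta)\lambda_2(g_0)$. Let $U$ be an annulus around the geodesic $\R/\Z$
of area less than $\delta\vol\Mp$, and let $g$ be the pull-back of $g_0$ by a Dehn
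twist supported in $U$. Then $\nu(g)=\xi(g)=0$, but every smooth family from $g_0$ to
$g_1=g$ supported in $U$ has $\cN(1,\lambda)\ge2$.
\end{proposition}

\begin{proof}
The two metrics are isometric, so $\nu(g)=0$, and $\xi(g)=0$ by~\eqref{eq:xi} with
$K=\Mp$. Along the family, the period ratio of the marked torus moves continuously in
the upper half plane from $e^{i\pi/3}$ to $e^{i\pi/3}\pm1$. At some $\tau$ its real
part is an integer, and $g_\tau$ is then conformal to a rectangular torus. Since
$g_\tau=g_0$ outside $U$, its area exceeds $(1-\delta)\vol(\Mp,g_0)$.
By~\eqref{eq:rect} we get $\lambda_2(g_\tau)<\lambda$, whereas $\lambda_2>\lambda$ at
both ends.
\end{proof}

\end{document}
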